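\documentclass[aps,amsfonts,amsmath,prd,preprint,nofootinbib]{revtex4}
\usepackage{amsthm}

\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\cM}{{\cal M}}
\newcommand{\cS}{{\cal S}}
\newcommand{\cT}{{\cal T}}
\newcommand{\cK}{{\cal K}}
\newcommand{\cD}{{\cal D}}
\newcommand{\cH}{{\cal H}}
\newcommand{\cI}{{\cal I}}
\newcommand{\cN}{{\cal N}}

\begin{document}

\title{Cosmological singularity theorems and the area of horizons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}

A sharp area inequality is proved for trapped surfaces which are visible to observers who escape the singularity. In a globally hyperbolic spacetime obeying the null convergence condition, the region seen by any family of such observers, together with the future of the trapped region, has a boundary whose area is less than that of the trapped surface. Nothing is assumed about the topology of space, about asymptotics, or about singularities which these observers do not see. It follows that if no enclosing surface is smaller than the trapped surface, then \emph{every} observer who crosses it must run into a singularity or see one. These results strengthen the theorems of Vilenkin and Wall. We use them to constrain bouncing cosmologies, including the Carroll-Chen scenario, without assuming cosmic censorship.

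\end{abstract}

\maketitle

\section{Introduction}

Penrose's theorem \cite{Penrose} guarantees that a trapped surface in a spatially infinite universe has a singularity somewhere in its future. What the proof produces is a single incomplete light ray, and it leaves open what happens to any particular observer. For an isolated system the answer is supplied by cosmic censorship, which places the trapped surface inside a black hole \cite{HawkingEllis}. In cosmology the situation is different. The contracting phase of de Sitter space, for instance, is full of trapped surfaces, and all of them can be seen from future infinity.

The question matters for models in which contraction gives way to expansion. Following Lifshitz and Khalatnikov \cite{Lifshitz}, one might hope that a sufficiently inhomogeneous universe can bounce. In the scenario of Carroll and Chen (CC) \cite{CarrollChen}, typical data on an infinite Cauchy surface are supposed to evolve to de Sitter space in both time directions. Penrose's theorem does not exclude either picture, since a few black holes are enough to absorb the incomplete rays.

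Vilenkin and Wall (VW) \cite{VW} showed that isolated black holes are in fact not enough. They assumed a noncompact Cauchy surface and the absence of naked singularities on or outside the event horizon, and proved that a visible trapped surface must be completely surrounded by horizons. If the horizons form at a finite time and spacetime is simply connected, they cut the exterior into causally disconnected parts. These theorems do not say how large the surrounding horizons can be, and they depend on cosmic censorship holding throughout the exterior. VW also noted that they could not show that every causal curve meets a singularity, because of the ``bag of gold'' spacetime, in which a closed de Sitter region is attached to the rest of space by a neck. Finally, they described two versions of the CC scenario which their theorems do not constrain: one with isolated inflating regions, and one with a large compact Cauchy surface.

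Later work has clarified the causal side of the problem. Chru\'sciel, Galloway and Ling \cite{CGL} proved that if a weakly trapped surface is visible from a connected de Sitter infinity, then its causal future contains the whole of that infinity. Lesourd and Ling \cite{LesourdLing} obtained topological restrictions on the neighborhoods of cosmological black holes. In anti-de Sitter space, Engelhardt and Folkestad \cite{EF} deduced the invisibility of trapped surfaces from the holographic dictionary. Bounds on horizon areas in terms of a positive cosmological constant are known under cosmic censorship and further assumptions about the horizons \cite{Maeda}, and for spherical thin-wall bubbles \cite{Freivogel}.

In this paper we show that the visibility of a trapped surface $\cT$ is controlled by its area. We call an observer \emph{regular} if there is no future-incomplete light ray in the observer's past or on its boundary. Our first theorem says that the region seen by any family of regular observers who see $\cT$, together with the future of the trapped region, has a boundary of area less than that of $\cT$. The precise inequality is saturated by the Schwarzschild-de Sitter solution. The Cauchy surface may be compact or noncompact, and other observers may see naked singularities.

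Our second theorem is a singularity theorem for individual observers. If no surface enclosing $\cT$ on the initial slice has smaller area, then no observer who enters the future of $\cT$ is regular. Thus the narrow neck of the bag of gold is a necessary feature of any escape, and its absence can be checked on the initial data. The third theorem applies these ideas to the CC scenario. Observers who reach de Sitter infinity are automatically regular, so there we need no censorship assumption at all.

The proof combines the decrease of area along a light sheet \cite{Bousso} with the increase of area along a horizon \cite{Hawking,CDGH}. The idea of using the two together to construct a surface of smaller area comes from holography \cite{Maximin,GradoWhite}, and our construction is closest to the ``null membrane'' of May, Penington and Sorce \cite{MPS}. There the horizons are past light cones of points on the boundary of anti-de Sitter space. Here no boundary is given, and we have to show from the regularity of the observer alone that the two null surfaces close up and that the horizon does not lose area. We do this without assuming that the horizons are smooth.

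Section II collects the facts we need about the light cone of a trapped surface. The three theorems are stated and proved in Section III, and their cosmological consequences are discussed in Section IV.

We write $I^\pm(X)$ and $J^\pm(X)$ for the chronological and causal future or past of a set $X$, and $\overline X$ and $\partial X$ for its closure and boundary. A set is called bounded if its closure is compact, and $u_+=\max(u,0)$.

\section{The light cone of a trapped surface}

Throughout the paper, $\cM$ is a smooth, connected, globally hyperbolic spacetime of dimension $D=n+2\geq 3$. It obeys the null convergence condition (NCC), $R_{\mu\nu}N^\mu N^\nu\geq 0$ for all null $N^\mu$. Cauchy surfaces will always be smooth and spacelike; $\cM$ can be foliated by such surfaces \cite{BernalSanchez}.

We shall use the following standard facts, together with their time reverses \cite{HawkingEllis,ONeill}. If $C$ and $C'$ are compact and $\cS$ is a Cauchy surface, then $J^-(C)$ is closed, while $J^-(C)\cap J^+(C')$ and $J^-(C)\cap J^+(\cS)$ are compact. A future-inextendible causal curve eventually leaves any compact set and does not return. The endpoints of a causal curve are timelike separated unless the curve is an unbroken null geodesic with no interior point conjugate to an endpoint.

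Let $\cK$ be a closed subset of $\cM$ which is a smooth spacelike hypersurface with compact boundary $\cT$. We require that $\cK$ either be compact or lie in a Cauchy surface. In both cases $J^+(\cK)$ is closed, with interior $I^+(\cK)$. For $z\in\cT$, let $\eta_z(\lambda)$, $\lambda\geq 0$, be the future-inextendible null geodesic which leaves $z$ orthogonally to $\cT$ in the outward direction. The affine parameter $\lambda$ is normalized in any smooth way, and $\theta(z)$ denotes the initial expansion. We call $\cK$ a \emph{trapped region} if $\theta<0$ everywhere on $\cT$.\footnote{A closed trapped surface in Penrose's sense, with both expansions negative, need not bound any region. It can, however, be thickened in a spacelike normal direction to a thin compact slab. This slab is a trapped region, whose boundary has approximately twice the area of the original surface.}

The \emph{light cone} $E$ of $\cT$ consists of those points of the rays $\eta_z$ which are not in $I^+(\cK)$. Every point of $\partial J^+(\cK)$ lies in $\cK$ or in $E$, and a ray which is still on $E$ at parameter $\lambda$ has no focal point before $\lambda$.

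Consider now a bundle of null geodesics emitted from a point, or orthogonally from a surface. Its Jacobi fields are orthogonal to the null tangent, so adding multiples of the tangent to them does not change their inner products. The area element of the bundle at a given point is therefore the same on all cross-sections through that point. By the Raychaudhuri equation and NCC, the $n$th root of this area element is a concave function of the affine parameter, up to the first focal point. Let $a(z,\lambda)$ be the area element of the rays $\eta_z$, with $a(z,0)=1$. Then
\beq
\lambda\leq \frac{n}{|\theta(z)|}
\quad\hbox{and}\quad
a(z,\lambda)\leq\left(1-\frac{|\theta(z)|\lambda}{n}\right)^n
\qquad\hbox{whenever } \eta_z(\lambda)\in E .
\label{focus}
\eeq

A \emph{past set} is a set of the form $P=I^-(X)$. It is open, and both $P$ and $\overline P$ contain the causal past of each of their points. The next lemma is the compactness argument of VW (see also Refs.~\cite{Browdy,LesourdLing}). For $P=\cM$ it is the first half of Penrose's proof.

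{\bf Lemma 1:} Let $\cK$ be a trapped region, and let $P$ be a past set such that $\overline P$ contains no future-incomplete null geodesic. Then $E\cap\overline P$ is compact.

\begin{proof}
Take a sequence $\eta_{z_i}(\lambda_i)$ in $E\cap\overline P$. By (\ref{focus}) the $\lambda_i$ are bounded, so we may assume that $z_i\to z$ and $\lambda_i\to\lambda$. Every point $\eta_z(\mu)$ with $\mu<\lambda$ is a limit of the points $\eta_{z_i}(\mu)\in\overline P$. If $\eta_z$ were not defined at $\lambda$, it would therefore be an incomplete geodesic contained in $\overline P$. So $\eta_z(\lambda)$ exists and is the limit of the sequence. It belongs to $\overline P$ and not to the open set $I^+(\cK)$.
\end{proof}

Since horizons can be very rough, we must also say what we mean by area. For a measurable subset $W$ of a Cauchy surface $\cS$, we define the area of its boundary to be the perimeter,
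\beq
|\partial W|=\sup_X\int_W {\rm div}X\,dV ,
\label{perimeter}
\eeq
where $X$ runs over smooth vector fields on $\cS$ with compact support and $|X|\leq 1$. For a piecewise smooth region this is the ordinary area. We need two of its properties. First, if $W$ is closed, $|\partial W|$ is at most the $n$-dimensional Hausdorff measure of the boundary of $W$ in $\cS$ \cite{AFP}. Second, if the sets $W_i$ increase and their union differs from $W$ by a set of zero volume, then
\beq
|\partial W|\leq\liminf_{i\to\infty}|\partial W_i| ,
\label{lsc}
\eeq
as one sees directly from (\ref{perimeter}). The area of $\cT$ will be denoted by $|\cT|$.

\section{Including the observers}

By an \emph{observer} we mean a future-inextendible causal curve $\gamma$. The observer sees the region $I^-(\gamma)$, and the boundary of this region is the observer's horizon. We say that $\gamma$ is \emph{regular} if $\overline{I^-(\gamma)}$ contains no future-incomplete null geodesic. In other words, $\gamma$ neither runs into nor sees a singularity, where singularities on the horizon count as being seen, and singularities are detected by light rays as in Penrose's theorem. Initial singularities are allowed. The assumption of no naked singularities made by VW implies that all future-infinite worldlines are regular, but we shall impose regularity only on the observers under consideration.

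{\bf Theorem 1:} Let $\cK$ be a trapped region with boundary $\cT$, and let $\cS$ be any Cauchy surface with $\cK\subset J^-(\cS)$. Let $P$ be the union of the pasts of any family of regular observers, each of whom enters $I^+(\cK)$. Then the region
\beq
W=\cS\cap\left(J^+(\cK)\cup P\right)
\eeq
satisfies
\beq
|\partial W|\leq\int_\cT\left(1-\frac{|\theta(z)|\,\ell(z)}{n}\right)_+^n dA ,
\label{main}
\eeq
where $\ell(z)\in[0,\infty]$ is the affine length of the part of $\eta_z$ that lies in $P$. In particular $|\partial W|\leq|\cT|$, and the inequality is strict if some observer in the family sees a point of $\cT$. If the family is finite, then $W-J^+(\cK)$ is bounded.

The product $\theta\ell$ does not depend on how the rays are normalized. When $\cS$ contains $\cK$, the region $W$ is the union of $\cK$ with everything the observers see of $\cS$. Its boundary then consists of their horizon outside $\cK$, together with the part of $\cT$ that they do not see.

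We first prove a version of (\ref{main}) in which the observers are replaced by a finite set $Q\subset I^+(\cK)\cap I^+(\cS)$, no two points of which are causally related. Define a \emph{connecting ray} to be a past-directed null geodesic $\sigma$, with affine parameter in $[0,1]$, such that
\beq
\sigma(0)\in Q,\qquad \sigma(1)\in\cS-\left(J^+(\cK)\cup I^-(Q)\right).
\eeq
Such a ray must cross $\partial J^+(\cK)$ at some point $x=\sigma(s)$ with $0<s<1$. Since $x\in I^+(\cS)$, it lies on $E$ and not on $\cK$. A null geodesic from $\cK$ to $x$ cannot run along $\sigma$, because it would then cross $\cS$ at $\sigma(1)$, which is outside $J^+(\cK)$. It follows that $\sigma$ is not tangent at $x$ to any ray $\eta_z$. It also follows that $\sigma$ meets $\partial J^+(\cK)$ only once, since the segment between two such points would be part of a null geodesic from $\cK$. We call $x$ the \emph{crossing point} and $s$ the \emph{crossing parameter}.

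{\bf Lemma 2:} Suppose that all connecting rays have crossing parameter $s\geq c$, where $0<c\leq 1$. Let $\ell_Q(z)$ be the affine length of the part of $\eta_z$ in $I^-(Q)$. Then $W_Q=\cS\cap(J^+(\cK)\cup J^-(Q))$ satisfies
\beq
|\partial W_Q|\leq c^{-n}\int_\cT\left(1-\frac{|\theta|\,\ell_Q}{n}\right)_+^n dA .
\label{finite}
\eeq

\begin{proof}
The set $W_Q$ is closed. A point of its boundary in $\cS$ cannot lie in the open sets $I^+(\cK)$ or $I^-(Q)$. Nor can it lie in $\cK-\cT$: the nearby points of $\cS$ would then be on timelike curves through $\cK$, and since $\cK\subset J^-(\cS)$ they would belong to $J^+(\cK)$. Hence the boundary is contained in $B_0\cup B_1$, where $B_0=\cS\cap E-I^-(Q)$ and $B_1$ is the set of endpoints $\sigma(1)$ of connecting rays. We shall bound the Hausdorff measures of these two sets, using disjoint parts of $\cT$.

Each ray $\eta_z$ meets $\cS$ exactly once, at a parameter $\mu(z)$ which depends smoothly on $z$. Let $\cT_0$ be the set of $z$ for which this point is in $B_0$. For $z\in\cT_0$ we have $\mu(z)\geq\ell_Q(z)$, so (\ref{focus}) gives
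\beq
{\rm Area}(B_0)\leq\int_{\cT_0}a(z,\mu(z))\,dA\leq\int_{\cT_0}\left(1-\frac{|\theta|\,\ell_Q}{n}\right)_+^n dA .
\label{B0}
\eeq

Let $\cT_1$ be the set of $z$ for which $\eta_z$ passes through the crossing point $x=\eta_z(\lambda)$ of some connecting ray $\sigma$. The earlier points of $\eta_z$ are joined to $Q$ by a broken null geodesic, so they lie in $I^-(Q)$. The point $x$ does not, for otherwise $\sigma(1)$ would also lie in $I^-(Q)$. Therefore $\lambda=\ell_Q(z)$. Moreover, $\eta_z$ meets $\cS$ before it reaches $x$, and hence inside $I^-(Q)$. This shows that $\cT_0$ and $\cT_1$ are disjoint.

Next, $z\in\cT_1$ determines $\sigma$. Indeed, it determines $x=\eta_z(\ell_Q(z))$. If two connecting rays passed through $x$ in different directions, a broken geodesic would put the endpoint of one of them in $I^-(Q)$. If they have the same direction, they start at causally related points of $Q$ and so coincide.

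To compare areas, consider all triples $(z,\lambda,v)$ with the following properties: $\lambda>0$; $v$ is a past-directed null vector at a point $q\in Q$; $\exp_q v=\eta_z(\lambda)$; this point is not conjugate to $q$; and the two geodesics are not tangent there. The exponential map takes a neighborhood of $v$ in the null cone onto a smooth null hypersurface. The ray $\eta_z$ crosses this hypersurface transversally, because non-parallel null vectors are not orthogonal. By the implicit function theorem, the triples form a smooth manifold $\cN$, and the projection $\cN\to\cT$ is a local diffeomorphism. To each triple we associate the geodesic $\sigma$ from $q$ in the direction $v$, parametrized so that $\sigma(1)\in\cS$. It depends smoothly on the triple.

Let $\cN_1\subset\cN$ be the subset on which $\sigma$ is a connecting ray with crossing point $\eta_z(\lambda)$. It is defined by open and closed conditions, so it is measurable. A connecting ray has no point conjugate to $q$ before it reaches $\cS$, so every connecting ray is represented in $\cN_1$. By the preceding paragraphs, $\cN_1$ projects one-to-one onto $\cT_1$.

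Now use $z$ as a local coordinate on $\cN$, and let $b(u)$ be the area spanned by the Jacobi fields $\partial\sigma(u)/\partial z^i$, per unit area of $\cT$. Then $b(1)$ is the Jacobian of the map $z\mapsto\sigma(1)$. The points $\sigma(s)=\eta_z(\lambda)$ form a cross-section of both bundles of geodesics, and so
\beq
b(s)=a(z,\lambda).
\eeq
The function $b(u)$ is a constant multiple, possibly zero, of the area element of the light cone of $q$. On $\cN_1$, therefore, $b^{1/n}$ is concave on $[0,1]$ and vanishes at $u=0$. This implies $b(s)\geq s^n b(1)\geq c^n b(1)$. Using (\ref{focus}) once more, we find
\beq
{\rm Area}(B_1)\leq\int_{\cN_1}b(1)\,dA\leq c^{-n}\int_{\cT_1}\left(1-\frac{|\theta|\,\ell_Q}{n}\right)_+^n dA .
\label{B1}
\eeq
Adding (\ref{B0}) and (\ref{B1}) gives (\ref{finite}).
\end{proof}

\begin{proof}[Proof of Theorem 1]
Suppose first that the family consists of finitely many observers $\gamma_1,\dots,\gamma_m$. Applying Lemma 1 to each of them, we see that $C=E\cap\overline P$ is compact. Hence so is
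\beq
C'=J^-(C)\cap J^+(\cS).
\eeq
A point of $W-J^+(\cK)$ can be joined to a late point of some $\gamma_j$ by a timelike curve, and this curve enters $J^+(\cK)$ through $C$. Thus $W-J^+(\cK)\subset C'$, which proves the last assertion.

Choose on each $\gamma_j$ a sequence of points in $I^+(\cK)\cap I^+(\cS)$ running to the future end of the curve. Let $Q_i$ consist of the $i$th points of these sequences, omitting any which lies in the causal past of another. The sets $I^-(Q_i)$ increase to $P$. Let $c_i$ be the infimum of the crossing parameters of the connecting rays of $Q_i$, with $c_i=1$ if there are none. We claim that $c_i\to 1$.

If not, then along a subsequence there are connecting rays with crossing parameters $s_i\leq c<1$, and we may assume that they all start on the same observer $\gamma_j$. Reparametrize them as future-directed geodesics $\beta_i$ with $\beta_i(0)\in\cS$, whose initial tangents have unit length in some auxiliary Riemannian metric. Let $\mu_i$ and $L_i$ be the parameters at which $\beta_i$ reaches the crossing point and $\gamma_j$, respectively. Since $s_i=1-\mu_i/L_i$, we have
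\beq
L_i\leq\frac{\mu_i}{1-c}.
\eeq
The crossing points lie in $C$, so the segments $\beta_i([0,\mu_i])$ lie in $C'$. Passing to a subsequence, the initial data of $\beta_i$ converge to those of a future-inextendible null geodesic $\beta$. There is a parameter $\mu$ with $\beta(\mu)\notin C'$, and then $\mu_i<\mu$ for large $i$. Hence the $L_i$ are bounded, and we may assume that $L_i\to L$.

The points of $\beta$ with parameter less than $L$ are limits of points of $J^-(\gamma_j)$, so they lie in $\overline{I^-(\gamma_j)}$. Because $\gamma_j$ is regular, $\beta$ cannot terminate at or before $L$. But then the points $\beta_i(L_i)$ converge to $\beta(L)$. This is impossible, since they run to the future end of $\gamma_j$ and leave every compact set. The claim is proved.

The sets $W_{Q_i}$ increase with $i$. Their union differs from $W$ only by points at which the light cones of the $Q_i$ meet $\cS$, and these have zero volume. Also, $\ell_{Q_i}$ increases to $\ell$. Equation (\ref{main}) now follows from Lemma 2, Eq.~(\ref{lsc}) and dominated convergence.

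For an arbitrary family, $P$ is a union of open sets, and countably many of them suffice to cover it. We apply the result just proved to the first $m$ of the corresponding observers, let $m\to\infty$, and use (\ref{lsc}) and dominated convergence again. Finally, if $P$ contains a point of $\cT$, then $\ell>0$ on a nonempty open subset of $\cT$, so the right hand side of (\ref{main}) is less than $|\cT|$.
\end{proof}

It is instructive to see how the horizon in Theorem 1 is related to the black hole horizons of VW. Let $\cD=I^-(\cI^+)$ be the union of the pasts of all future-infinite worldlines, and let $\cH=\partial\cD$. Suppose that $\overline\cD$ contains no future-incomplete null geodesic, and that a compact trapped region $\cK$ meets $\cD$. By Lemma 1, the set $C=\cK\cup(E\cap\overline\cD)$ is compact, so it lies to the past of some Cauchy surface $\cS_1$. The set $\overline\cD\cap J^+(\cS_1)$ then avoids $\partial J^+(\cK)$. It splits into two disjoint closed parts, one inside $I^+(\cK)$ and one outside $J^+(\cK)$. No causal curve joins them, since a causal curve with both endpoints in $\overline\cD\cap J^+(\cS_1)$ stays in that set.

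On every later Cauchy surface the inner part is compact, and its boundary lies on $\cH$. If the Cauchy surfaces are noncompact this boundary is nonempty, and it is the surrounding horizon found by VW. In the future of $\cS_1$ it coincides with $\partial P$, where $P$ is the past of those future-infinite worldlines which enter $I^+(\cK)$. Theorem 1 bounds the area of $\partial P$ before the light cone of $\cT$ reaches it. Note also that $P\subset J^+(\cK)\cup J^-(C)$ meets every Cauchy surface in a bounded set. If the black holes form from data on a noncompact Cauchy surface contained in $\cD$, some future-infinite worldline must therefore avoid $I^+(\cK)$, and the outer part is nonempty. The exterior is then causally disconnected at late times, whether or not $\cM$ is simply connected.

We now come to the second theorem. Let $\cK$ be contained in a Cauchy surface $\cS$. We say that $\cT$ is \emph{outer-minimizing} if $|\partial W|\geq|\cT|$ for every $W\subset\cS$ such that $\cK\subset W$ and $W-\cK$ is bounded. This is a quantitative form of Penrose's noncompactness assumption. Indeed, if $\cS-\cK$ were bounded we could take $W=\cS$, whose boundary has zero area.

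{\bf Theorem 2:} Let $\cK$ be a trapped region in a Cauchy surface $\cS$, and let its boundary $\cT$ be outer-minimizing. Then no observer who enters $I^+(\cT)$ is regular. In particular, every future-inextendible timelike curve starting on $\cT$ has a future-incomplete null geodesic in the closure of its past.

\begin{proof}
Suppose that a regular observer $\gamma$ enters $I^+(\cT)$, and apply Theorem 1 to this observer alone. Since $\cS$ is acausal, $W=\cK\cup(\cS\cap I^-(\gamma))$. The set $W-\cK$ is bounded and $|\partial W|<|\cT|$, contrary to the assumption on $\cT$.
\end{proof}

The proof also locates the singularity. Regularity was used only for a ray $\eta_z$ in Lemma 1 and for the limit ray $\beta$. The rays $\beta_i$ avoid $I^-(Q_i)$, so an incomplete $\beta$ avoids $I^-(\gamma)$ and lies on its boundary. Thus the incomplete geodesic can be taken to be either a generator of the light cone of $\cT$ or a generator of the observer's own horizon. If there are no naked singularities in the sense of VW, Theorem 2 says that $\cT$ lies entirely in the black hole region, so that every timelike curve starting on it has finite length.

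Both theorems are sharp. Consider the maximally extended four-dimensional Schwarzschild-de Sitter spacetime, with Cauchy surfaces $\mathbb{R}\times S^2$ and with black hole and cosmological horizons at radii $r_b<r_c$. Let $\cK$ be a compact, spherically symmetric segment of a hypersurface $r=r_0>r_c$ in a contracting region. Then $\cT$ consists of two spheres, and $|\cT|=8\pi r_0^2$. We extend $\cK$ to a spherically symmetric Cauchy surface $\cS$ which runs to the bifurcation spheres of the two neighboring black holes and is time-symmetric beyond them. For observers we take all those who end on the component of future infinity that lies above $\cK$. They are regular by Lemma 3 below.

Along the outgoing rays we can set $r=r_0-\lambda$, so that $\theta=-2/r_0$. The rays stay visible until they cross the black hole horizon, which gives $\ell=r_0-r_b$. The right hand side of (\ref{main}) is therefore $8\pi r_b^2$. The region $W$ extends from one bifurcation sphere to the other, so the left hand side is also $8\pi r_b^2$. Furthermore, $r\geq r_b$ everywhere on $\cS$, so no enclosing surface has area less than $(r_b/r_0)^2|\cT|$. In the Nariai limit $r_b/r_c\to 1$, with $r_0\to r_c$, this factor approaches one. Theorem 2 would thus be false if we required only that $|\partial W|\geq(1-\epsilon)|\cT|$, for any fixed $\epsilon>0$.

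One also cannot replace the conclusion of Theorem 2 by the statement that all observers have finite proper time. The contracting half of de Sitter space, $ds^2=-d\tau^2+e^{-2H\tau}d{\bf x}^2$, is globally hyperbolic and obeys NCC, and large spheres in its flat slices are trapped and outer-minimizing. The comoving observers live forever, although every null geodesic that they see is future-incomplete.

For our last theorem we need a local notion of de Sitter infinity. Let $\cM$ be an open subset of a larger manifold. A point $q$ of this manifold is a \emph{de Sitter point} if it has a neighborhood with a smooth function $\Omega$ and a smooth Lorentzian metric $\tilde g$, such that $\cM$ is the part where $\Omega>0$, the metric there is $g=\Omega^{-2}\tilde g$, and
\beq
\Omega=0,\qquad \tilde g^{\mu\nu}\partial_\mu\Omega\,\partial_\nu\Omega=-H^2<0\qquad\hbox{at } q .
\eeq
It is a future or a past point according to whether $\Omega$ decreases or increases towards the future. The number $H$ is the asymptotic Hubble rate, and we write $A_H$ for the area of an $n$-sphere of radius $1/H$. For a four-dimensional vacuum with cosmological constant $\Lambda$, this is $A_H=12\pi/\Lambda$. We can choose coordinates $(t,{\bf x})$ centered on $q$, with $t=\Omega/H$, such that $\tilde g=-dt^2+d{\bf x}^2$ at $q$.

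The second part of the following lemma is a version of the result of Ref.~\cite{CGL}.

{\bf Lemma 3:} Every observer who ends at a future de Sitter point is regular. Moreover, let $\cK$ be a compact trapped region and $\cI_0$ a connected set of future de Sitter points. If one observer ending on $\cI_0$ enters $I^+(\cK)$, then they all do.

\begin{proof}
Let $q$ be a future de Sitter point. Choose $\delta$ so small that causal vectors satisfy $|d{\bf x}|<2|dt|$ in the box $|t|\leq\delta$, $|{\bf x}|\leq 6\delta$, and let $U=\{0<t<\delta,\ |{\bf x}|<\delta\}$. A past-directed causal curve from $U$ stays in $R=\{0<t\leq\delta,\ |{\bf x}|\leq 3\delta\}$ until it reaches the compact disc $\Delta=R\cap\{t=\delta\}$. Hence $\overline{I^-(U)}\subset R\cup J^-(\Delta)$.

A future-inextendible null geodesic in this set cannot stay in $J^-(\Delta)$, so it passes through $R$. After that it remains in the box with $t$ decreasing, and converges to a point with $t=0$. As a geodesic of $\tilde g$, it reaches this point at a finite affine parameter $\tilde\lambda_0$, and $\Omega=O(\tilde\lambda_0-\tilde\lambda)$. Its physical affine length $\int\Omega^{-2}d\tilde\lambda$ is therefore infinite. So $\overline{I^-(U)}$ contains no future-incomplete null geodesic. An observer ending at $q$ is eventually in $U$, and is thus regular.

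By Lemma 1 applied to $I^-(U)$, the set $U\cap\partial J^+(\cK)$ lies in a compact subset of $\cM$. For small $\delta'$, the connected set $U\cap\{t<\delta'\}$ is then either inside $I^+(\cK)$ or outside $J^+(\cK)$. Whether an observer enters $I^+(\cK)$ consequently depends only on the endpoint, and is locally constant on $\cI_0$.
\end{proof}

{\bf Theorem 3:} Let $p$ be a past de Sitter point with Hubble rate $H$. Let ${\cal J}$ be a union of connected sets of future de Sitter points, each of which contains a point that can be reached from $p$ by a timelike curve in $\cM$. Let $\cS$ be any Cauchy surface, and let $A>A_H$. Then $\cS\cap I^-({\cal J})$ is covered by an increasing sequence of bounded regions $W_m\subset\cS$ with $|\partial W_m|\leq A$. In particular, if all bounded regions of $\cS$ with boundary area at most $A$ have volume at most $V$, then
\beq
{\rm Vol}\left(\cS\cap I^-({\cal J})\right)\leq V .
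\label{volume}
\eeq

\begin{proof}
Choose $\alpha>1$ with $\alpha^nA_H<A$. In the coordinates centered on $p$, let $\cK$ be the ball $t=\epsilon$, $|{\bf x}|\leq\alpha\epsilon$. If we rescale the coordinates by $\epsilon$ and let $\epsilon\to 0$, the metric and its derivatives converge near $\cK$ to those of
\beq
ds^2=\frac{-dt^2+d{\bf x}^2}{H^2t^2},
\eeq
and $\cK$ becomes the ball $t=1$, $|{\bf x}|\leq\alpha$. Along its outgoing rays the areal radius is $(\alpha+t-1)/(Ht)$, which starts at $\alpha/H$ and has negative derivative. So for small $\epsilon$, $\cK$ is a compact trapped region with $|\cT|<A$.

The line ${\bf x}=0$ is a past-inextendible timelike curve near $p$, so it contains a point of $I^-(\cS)$. For small $\epsilon$ the ball $\cK$ lies in the past of that point, and hence in $J^-(\cS)$. Also, causal vectors near $p$ obey $|d{\bf x}|<\alpha|dt|$, so for small $\epsilon$ every timelike curve from $p$ to ${\cal J}$ passes through $\cK$. By Lemma 3, all observers ending on ${\cal J}$ are regular and enter $I^+(\cK)$.

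Choose countably many of them whose pasts cover $I^-({\cal J})$, and let $W_m$ be the region given by Theorem 1 for the first $m$. These regions are bounded, they increase, and $|\partial W_m|\leq|\cT|<A$.
\end{proof}

\section{Summary and discussion}

We have shown that a trapped surface can be seen by a regular observer only if it is enclosed by a surface of smaller area. The same enclosing bound holds for all such observers taken together. Where VW found that a visible trapped surface is surrounded by horizons, Theorem 1 gives an optimal bound on the area of these horizons, and it needs neither a noncompact Cauchy surface nor global cosmic censorship. Where Penrose's theorem gives one incomplete geodesic, Theorem 2 gives one in the closure of the past of each observer who crosses an outer-minimizing trapped surface.

The outer-minimizing condition involves only the intrinsic geometry of the initial slice. By the divergence theorem, it holds if the outward unit normal of $\cT$ extends to a vector field $X$ on the exterior with $|X|\leq 1$ and ${\rm div}X\geq 0$. Suppose, for example, that the exterior is foliated by surfaces starting with $\cT$, and that the area element carried along their normal lines never drops below its initial value. We can then take $X$ to be the unit normal multiplied by the ratio of the initial to the local area element. No condition is placed on the motion of matter away from $\cT$.

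If every point of $\cS$ lies on an outer-minimizing trapped surface, then there are no regular observers anywhere, since the past of any observer meets $\cS$. This is the case for contracting flat and open Friedmann models, and also for data with no symmetry. Let $\cS$ be complete and simply connected, with sectional curvatures between $-\kappa^2$ and $0$, and let it contract in every direction at a rate of at least $h>\kappa>0$. A geodesic sphere of radius $r$ has mean curvature at most $n\kappa\coth(\kappa r)$, so all large spheres are trapped. They are outer-minimizing because the area element increases along radial geodesics. No part of such a universe can bounce into a nonsingular future, not even a part hidden behind horizons.

Let us finally return to the CC scenario. In its original form, a connected future de Sitter infinity, punctured by isolated black holes, sees an infinite volume of the initial surface and can be reached from a past de Sitter region. Theorem 3 shows that $\cS$ must then contain regions of arbitrarily large volume, each joined to the rest of space by necks of total area at most $A$, for any $A>A_H$. This cannot happen if distances on $\cS$ agree with those of flat or hyperbolic space up to a bounded factor, because of the isoperimetric inequality. In four dimensions the volume in (\ref{volume}) is then at most a constant times $H^{-3}$. Unlike the argument of VW, this one cannot be evaded by allowing naked singularities.

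The theorem also applies to the two modifications suggested by VW. If inflation occurs only in isolated regions, then all the regions reached from a given past de Sitter point are together subject to the same bound. If $\cS$ is large but compact, suppose that ${\rm Vol}(\cS)>3V$, and that any region with boundary area at most $A$ either has volume at most $V$ or has a complement of volume at most $V$. Consider the regions given by Theorem 1 for single observers ending on ${\cal J}$. If each has volume at most $V$, then by induction so does every $W_m$: its volume is at most $2V$, so its complement has volume greater than $V$. Thus (\ref{volume}) still holds, unless the future of one Hubble-sized ball and the past of one observer together cover all but a volume $V$ of $\cS$. The latter is what happens in de Sitter space itself. We make no claim about inflating regions which cannot be reached from a de Sitter past; for those, see the arguments of Ref.~\cite{AV}.

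One question that we have not settled is whether a stronger energy condition forces every observer who crosses an outer-minimizing trapped surface to have finite proper time, even when naked singularities are allowed. The contracting de Sitter example shows that NCC is not enough, but it violates the timelike convergence condition. The recent area theorem for cosmological horizons under that condition \cite{Minguzzi} may be useful here.

\end{document}
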